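\documentclass{llncs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\begin{document}
\pagestyle{headings}
\mainmatter
\title{An Additive One Approximation Algorithm and NP-Completeness for Boxicity of Circular Arc Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Boxicity of Circular Arc Graphs}
\institute{}
\maketitle

\begin{abstract}
The boxicity of a graph is the least dimension in which it is an intersection graph of axis parallel boxes. Adiga, Babu and Chandran showed how to represent a circular arc graph of boxicity $k$ in dimension $2k+1$ in polynomial time, and in dimension $k+2$ when a normal model is given. They conjectured that the exact problem is NP-complete. We give an $O(n^4\log n)$ time algorithm that represents every $n$-vertex circular arc graph of boxicity $k$ in dimension at most $k+1$. We also prove the conjecture, so the additive error of one cannot be removed unless $P=NP$. The algorithm finds an optimal representation for proper circular arc graphs, for circular arc graphs with independence number at most three, and for graphs of boxicity at least six given by a normal model.
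\end{abstract}

\section{Introduction}\label{intro}
\textbf{Boxicity: }
A box representation of dimension $k$ of a graph $G$ is a family of $k$ interval graphs on $V(G)$ whose common edges are exactly the edges of $G$. It amounts to a representation of $G$ by axis parallel boxes in $\mathbb R^k$. The least possible $k$ is the boxicity $\bx(G)$, a parameter due to Roberts \cite{Rob}. A recent survey is \cite{CFS}.

The parameter is NP-hard to compute \cite{Coz}. Testing $\bx(G)\le 3$ is NP-complete by a theorem of Yannakakis \cite{Yan}, and so is testing $\bx(G)\le 2$ by a theorem of Kratochv\'{\i}l \cite{Kra}. Chalermsook, Laekhanukit and Nanongkai \cite{CLN} ruled out an $n^{1-\epsilon}$-factor approximation unless $NP=ZPP$. Good algorithms can therefore be expected only for special classes.

\medskip\noindent\textbf{Circular Arc Graphs: }
A circular arc (CA) model of a graph assigns arcs of a circle to its vertices so that adjacency coincides with intersection. The model is \emph{proper} if no arc strictly contains another, and \emph{normal} if no two arcs cover the circle. A CA model, or a proper one, can be found in linear time when it exists \cite{McC,DHH}. CA graphs on $n$ vertices can have boxicity $\lfloor n/2\rfloor$. Upper bounds in terms of other parameters were given by Bhowmick and Chandran \cite{BC}.

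The work closest to ours is that of Adiga, Babu and Chandran \cite{ABC}. In $O(n^3)$ time they construct a box representation of dimension at most $2\,\bx(G)+1$ for any CA graph. They obtain dimension at most $\bx(G)+2$ from a normal model, and hence for proper CA graphs, and dimension $\bx(G)$ for co-bipartite CA graphs. They also state their belief that the problem is NP-complete on CA graphs. We know of no later improvement of these guarantees and of no earlier proof of hardness.

\medskip\noindent\textbf{We prove the following results:}
\begin{enumerate}
\item[(a)] For every CA graph $G$, a box representation of dimension at most $\bx(G)+1$ can be computed in $O(n^4\log n)$ time (Theorem \ref{thApprox}).
\item[(b)] Given a CA graph $G$ and an integer $k$, it is NP-complete to decide whether $\bx(G)\le k$ (Theorem \ref{thHard}). So the guarantee in (a) is best possible unless $P=NP$.
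\item[(c)] The algorithm in (a) is exact for proper CA graphs and for CA graphs with independence number at most three. Given a normal model, it is exact whenever $\bx(G)\ge6$ (Theorem \ref{thExact}).
\end{enumerate}
Our algorithm is slower than those of \cite{ABC}. We do not settle the exact problem for normal models of boxicity at most five, or the problem in (b) for a fixed $k\ge2$.

The method rests on a periodic partial order on the non-edges of $G$. It extends to the whole circle the order used in \cite{ABC} for co-bipartite CA graphs. Several other ingredients have precedents. Describing interval supergraphs by maps from the circle to a line is the idea behind the foldings of Suchan and Todinca \cite{ST} and the projections of \cite{BC}. Dominance orders of rectangles were used for trapezoid graphs by Felsner, M\"uller and Wernisch \cite{FMW}. The use of difference constraints for circular covering problems is familiar from Bartholdi, Orlin and Ratliff \cite{BOR}.

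\section{Preliminaries}
\subsection{Notations}
Throughout, $G$ is a CA graph on $n$ vertices that is not complete, and vertices are identified with their arcs. The circle has circumference $N$. Arcs are closed and have integer end points. An arc may be a single point, but not the whole circle. Any model can be brought to this form with $N\le 2n$ by keeping only the cyclic order of the end points. The word \emph{point} means one of the $N$ integer points of the circle, so two arcs intersect exactly when they share a point. We write $[x,y]$ for the arc going clockwise from $x$ to $y$.

Let $\varphi$ be a real function on the points. For sets of points $u$ and $v$, we write $\varphi(u)<\varphi(v)$ if each value of $\varphi$ on $u$ is smaller than each value on $v$. We say that $\varphi$ \emph{separates} $u$ and $v$ if $\varphi(u)<\varphi(v)$ or $\varphi(v)<\varphi(u)$. A linear order of the points is regarded as such a function.

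\begin{lemma}\label{lmFun}
$\bx(G)$ is the least number of functions such that any two disjoint arcs are separated by one of them.
\end{lemma}
\begin{proof}
Given $\varphi$, assign to each arc the convex hull of the values on it. This defines an interval supergraph of $G$ whose non-edges are the pairs separated by $\varphi$. Conversely, take an interval model of a supergraph of $G$. The arcs through a point $x$ form a clique, so their intervals contain a common number $\varphi(x)$. (If there is no such arc, $\varphi(x)$ is arbitrary.) Then $\varphi$ maps each arc into its interval, and so separates every non-edge of the supergraph.
\qed
\end{proof}
The following immediate fact is used in our lower bounds:
\begin{equation}\label{cross}
\begin{gathered}
\text{if } u\cap v'\ne\emptyset \text{ and } u'\cap v\neq\emptyset,\text{ then}\\
\varphi(u)<\varphi(v)\text{ and }\varphi(u')<\varphi(v')\text{ cannot both hold.}
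\end{gathered}
\end{equation}

\subsection{A Periodic Order on the Non-edges}
Unroll the circle onto the real line. An arc then has infinitely many \emph{lifts} $u=[s(u),t(u)]$, which are intervals differing by multiples of $N$. A \emph{lifted non-edge} is an ordered pair $e=(u,v)$ of lifts with
\[ t(u)<s(v)\quad\text{and}\quad t(v)<s(u)+N .\]
Put $\sigma e=(v,u+N)$. The lifted non-edges that come from one non-edge of $G$ form a single orbit of $\sigma$.

Order $\mathbb Z^2$ coordinatewise and put $\sigma(x,y)=(y,x+N)$. This map preserves the order and the strip
\[ \Omega=\{(x,y)\in\mathbb Z^2: x\le y\le x+N\}.\]
It increases the coordinate sum by $N$, and $\sigma^2$ is the translation by $(N,N)$. To $e=(u,v)$ we attach two elements of $\Omega$,
\[ \lo(e)=\bigl(t(u),\,t(v)\bigr),\qquad \hi(e)=\bigl(s(v),\,s(u)+N\bigr).\]
Both maps commute with $\sigma$, and $\lo(e)$ is smaller than $\hi(e)$ in each coordinate. For $e'=(u',v')$, write $e\prec e'$ if $\hi(e)\le\lo(e')$, that is, if
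\begin{equation}\label{prec}
s(v)\le t(u')\quad\text{and}\quad s(u)+N\le t(v').
\end{equation}
This is a strict partial order invariant under $\sigma$, and $e\prec\sigma e$ for all $e$.

\begin{definition}
A \emph{closed chain} of \emph{length} $m\ge1$ and \emph{winding} $w$ is a sequence of lifted non-edges with $e_1\prec e_2\prec\cdots\prec e_m\prec\sigma^we_1$. We extend it to all integer indices by $e_{i+m}=\sigma^we_i$. Let $h$ be the supremum of $m/w$ over all closed chains of the model, and let $\kappa=\lceil h\rceil$.
\end{definition}
Comparing coordinate sums gives $2m\le wN$. Thus $w\geq1$ and $1\le h\le N/2$.

\section{Computing a Box Representation of Dimension $\kappa$}\label{secPot}
\begin{definition}
Let $k$ be a positive integer. A \emph{$k$-potential} is an order preserving function $f:\Omega\to\mathbb Z$ such that $f(\sigma z)=f(z)+k$ for every $z\in\Omega$ and $f(\hi(e))\ge f(\lo(e))+1$ for every lifted non-edge $e$.
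\end{definition}

\begin{lemma}\label{lmDual}
Some closed chain has $m/w=h$. A $k$-potential exists if and only if $k\ge h$.
\end{lemma}
\begin{proof}
Form a digraph on $\Omega$. It has edges of \emph{gain} $0$ from $z$ to $z+(1,0)$ and to $z+(0,1)$, whenever these lie in $\Omega$, and an edge of gain $1$ from $\lo(e)$ to $\hi(e)$ for each $e$. There is a path of gain $0$ from $z$ to $z'$ exactly when $z\le z'$.

Let $\Gamma$ be the quotient by $\sigma$. Its vertices are the finitely many $z\in\Omega$ with coordinate sum in $[0,N)$. An edge from $z$ to $\sigma^jz'$ becomes an edge from $z$ to $z'$ with \emph{winding} $j$. Every edge of the original digraph increases the coordinate sum, so every closed walk of $\Gamma$ has positive total winding. A closed chain of length $m$ and winding $w$ exists exactly when $\Gamma$ has a closed walk of gain $m\ge1$ and winding $w$. Closed walks decompose into simple cycles, so $h$ is attained.

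A $k$-potential is an integer solution of the difference constraints
\[ f(z')+jk\ \ge\ f(z)+g,\]
one for each edge $zz'$ of $\Gamma$ with winding $j$ and gain $g$. Such a system is solvable exactly when no cycle has gain larger than $k$ times its winding.
\qed
\end{proof}

\begin{lemma}\label{lmSweep}
From a $k$-potential one can construct $k$ functions that together separate all pairs of disjoint arcs. In particular $\bx(G)\le\kappa$.
\end{lemma}
\begin{proof}
Let $f$ be the potential and fix $j\in\{1,\dots,k\}$. The set $W=\{z\in\Omega:f(z)\ge j\}$ is closed upwards. We grow an interval $[a,b]$ of integers while maintaining
\begin{equation}\label{inv}
(a-1,b)\notin W,\qquad (a,b+1)\in W .
\end{equation}
Since $f(x+N,x+N)=f(x,x)+2k$, there is an empty interval, with $b=a-1$, that satisfies (\ref{inv}). While the interval has fewer than $N$ integers, decrease $a$ by one if $(a-1,b+1)\in W$, and otherwise increase $b$ by one. Either move preserves (\ref{inv}). The final interval contains exactly one lift of each point $x$. Let $\varphi_j(x)$ be the step at which that lift enters.

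We claim that $\varphi_j$ separates every $e=(u,v)$ with $\lo(e)\notin W$ and $\hi(e)\in W$. By (\ref{inv}), at every stage,
\begin{center}
(i) if $b\ge s(u)+N$ then $a\le s(v)$; \qquad (ii) if $a\le t(u)$ then $b\ge t(v)$.
\end{center}
The final interval has $b=a+N-1$, and it contains $v$. Indeed, $a>s(v)$ would give $b>s(u)+N$, contrary to (i), and $b<t(v)$ would give $a<s(u)$, contrary to (ii).

Let $[a,b]$ be the first interval that contains $v$. If it arose by decreasing $a$, then $a=s(v)>t(u)$, and (i) for the previous interval gives $b<s(u)+N$. If it arose by increasing $b$, then $b=t(v)<s(u)+N$, and (ii) for the previous interval gives $a>t(u)$. In both cases $[a,b]$ contains $v$ and avoids all lifts of $u$. So $\varphi_j(v)<\varphi_j(u)$, as claimed.

Each non-edge has a lift $e$ with $f(\hi(e))\in\{1,\dots,k\}$, because $\sigma$ adds $k$ to $f$. The claim applies to $e$ with $j=f(\hi(e))$. The last assertion follows from Lemmas \ref{lmFun} and \ref{lmDual}.
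\qed
\end{proof}

\section{Additive One Approximation for the Boxicity of CA Graphs}\label{secApprox}
It remains to bound $\kappa$ in terms of $\bx(G)$. The first lemma is a form of a lower bound of Cozzens and Roberts \cite{CR}.

\begin{lemma}\label{lmTwo}
A closed chain of winding $2$ has length at most $2\,\bx(G)$.
\end{lemma}
\begin{proof}
Write $e_i=(u_i,v_i)$. For $1\le i<j\le m$ we have $e_i\prec e_j\prec\sigma^2e_i$. By (\ref{prec}),
\[ s(v_i)\le t(u_j),\quad s(u_j)\le t(v_i),\quad s(u_i)+N\le t(v_j),\quad s(v_j)\le t(u_i)+N .\]
Hence, on the circle, $v_i$ meets $u_j$ and $u_i$ meets $v_j$. By (\ref{cross}), a function $\varphi$ has $\varphi(u_i)<\varphi(v_i)$ for at most one $i$, and so does $-\varphi$. Now apply Lemma \ref{lmFun}.
\qed
\end{proof}

The next lemma cuts a closed chain into chains of winding $2$, using a discrete version of the argument for the universal chord theorem.

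\begin{lemma}\label{lmSplit}
$h<\bx(G)+1$.
\end{lemma}
\begin{proof}
Let $M(w)$ be the largest length of a closed chain of winding $2w$. We first show that
\begin{equation}\label{rec}
M(w)\le M(1)+M(w-1)+2\qquad\text{for } w\ge2 .
\end{equation}
Take a closed chain $(e_i)$ of winding $2w$. Choose a path $\gamma$ in $\mathbb Z^2$, with steps $(1,0)$ and $(0,1)$, that passes in order through all the points $\lo(e_i)$ and $\hi(e_i)$ and is invariant under $\sigma^{2w}$. Parametrize it by the coordinate sum $\tau$. Let $d(\tau)$ be the second coordinate of $\gamma(\tau)$ minus the first. Then $d$ has period $2wN$.

The function $\Delta(\tau)=d(\tau+2N)-d(\tau)$ takes even values, changes by at most $2$ in a step, and sums to zero over a period. So it vanishes at some $\tau_0$. This gives
\[ \gamma(\tau_0+2N)=\sigma^2\gamma(\tau_0),\qquad \gamma(\tau_0+2wN)=\sigma^{2w-2}\gamma(\tau_0+2N).\]
Each $e_i$ occupies the parameter interval between $\lo(e_i)$ and $\hi(e_i)$, and these intervals have disjoint interiors. In each period, at most two of them contain $\tau_0$ or $\tau_0+2N$ (modulo $2wN$) in the interior. Discard these. The $e_i$ lying within $[\tau_0,\tau_0+2N]$, if there are any, form a closed chain of winding $2$. Those within $[\tau_0+2N,\tau_0+2wN]$, if there are any, form a closed chain of winding $2w-2$. This proves (\ref{rec}).

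By (\ref{rec}) and Lemma \ref{lmTwo}, $M(w)\le 2w\,\bx(G)+2(w-1)$. Take a closed chain with $m/w=h$. Two consecutive periods of it form a closed chain of length $2m$ and winding $2w$. Hence $m\le w\,\bx(G)+w-1$.
\qed
\end{proof}

\subsection*{Approximation Algorithm}
\begin{algorithm}
\LinesNumbered
\SetAlgoNoLine
\DontPrintSemicolon
\caption{Box representation of a CA graph with additive error at most one}\label{alg}
\KwIn{A CA graph $G$, optionally with a CA model}
\KwOut{A box representation of $G$ of dimension at most $\bx(G)+1$}
If $G$ is an interval graph, return an optimal representation and stop\;
Compute a CA model if none is given, and normalize it so that $N\le2n$\;
Build the digraph $\Gamma$ of Lemma \ref{lmDual}\;
By binary search, find the least $k$ that has a $k$-potential, and such a potential\;
Construct $\varphi_1,\dots,\varphi_k$ as in Lemma \ref{lmSweep}\;
Return the $k$ interval graphs obtained from these functions as in Lemma \ref{lmFun}\;
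\end{algorithm}

\begin{theorem}\label{thApprox}
For every CA graph $G$, Algorithm \ref{alg} returns a box representation of dimension at most $\bx(G)+1$ in $O(n^4\log n)$ time.
\end{theorem}
\textbf{Proof of correctness: }
Suppose that $G$ is not an interval graph. By Lemma \ref{lmDual} the algorithm finds $k=\kappa$. By Lemma \ref{lmSweep} its output is a box representation of $G$, and by Lemma \ref{lmSplit} we have $\kappa\le\bx(G)+1$. The running time is checked in Appendix \ref{app}.
\qed

\section{Computing the Boxicity Exactly in Subclasses of CA Graphs}\label{secExact}
An error can occur only if every closed chain with $m/w=h$ uses four pairwise disjoint arcs.

\begin{lemma}\label{lmFour}
If no four of the arcs occurring in a closed chain of length $m$ and winding $w$ are pairwise disjoint, then $m\le w\,\bx(G)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lmFun}, it suffices to show that a function $\varphi$ separates at most $w$ of $e_1,\dots,e_m$. Let $\mathcal A$ be the set of arcs occurring in the chain. Choose $u_0\in\mathcal A$ on which the maximum of $\varphi$ is least, and fix a lift of $u_0$. For $\theta\ge\max\varphi(u_0)$, the arcs $A\in\mathcal A$ with $\min\varphi(A)>\theta$ are disjoint from $u_0$. Lift them into the open interval $(t(u_0),s(u_0)+N)$, and let $K_\theta$ be the convex hull of these lifts. The intervals $K_\theta$ are nested.

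Suppose that $\varphi$ separates $e_i$. Name its arcs $u,v$ so that $\varphi(u)<\varphi(v)$, and put $\theta=\max\varphi(u)$. Then $K_\theta$ contains a lift of $v$. Let $A,A'$ be lifts used in forming $K_\theta$ that contain its two ends. Both avoid all lifts of $u$. If a lift of $u$ met $K_\theta$, it would lie strictly between $A$ and $A'$, and the arcs $u_0,A,u,A'$ would be pairwise disjoint. So $K_\theta$ lies between two consecutive lifts of $u$. Thus, for some integer $a_i$, we can write $\sigma^{a_i}e_i=(u,v)$ with
\[ v\subseteq K_\theta\subseteq (t(u),\,s(u)+N).\]

No two lifted non-edges obtained in this way are comparable. For if $(u,v)\prec(u',v')$, with corresponding intervals $K$ and $K'$, then
\[ \min K\le s(v)\le t(u')<\min K',\qquad \max K<s(u)+N\le t(v')\le\max K',\]
and $K,K'$ are not nested. On the other hand, if $1\le i<j\le m$ and $a_j=a_i+cw$ for an integer $c$, then $\sigma^{a_j}e_j=\sigma^{a_i}e_{j+cm}$ is comparable with $\sigma^{a_i}e_i$. So the numbers $a_i$ are distinct modulo $w$.
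\qed
\end{proof}

\begin{lemma}\label{lmSmall}
Suppose that four pairwise disjoint arcs occur in a closed chain with $m/w=h$. If the model is proper, then $h\le2$. If the model is normal, then $h\le6$.
\end{lemma}
The proof is given in Appendix \ref{app}.

\begin{theorem}\label{thExact}
Algorithm \ref{alg} returns a box representation of dimension $\bx(G)$ in each of the following cases:
\begin{enumerate}
\item $G$ has independence number at most three;
\item the model is proper;
\item the model is normal and $\bx(G)\ge6$.
\end{enumerate}
In particular, the boxicity of proper CA graphs is computable in polynomial time.
\end{theorem}
\begin{proof}
We may assume $\bx(G)\ge2$, and we must show $h\le\bx(G)$. Take a closed chain with $m/w=h$. If it does not use four pairwise disjoint arcs, as in the first case, apply Lemma \ref{lmFour}. Otherwise apply Lemma \ref{lmSmall}. For the last assertion, start from a proper model computed by \cite{DHH}.
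\qed
\end{proof}

\section{NP-Completeness of the Boxicity of CA Graphs}\label{secHard}
\begin{theorem}\label{thHard}
Deciding whether $\bx(G)\le k$, for a given CA graph $G$ and integer $k$, is NP-complete. This remains true if a CA model is part of the input.
\end{theorem}
Membership in NP is clear. We reduce from the following problem: given a graph $H$ whose vertex set is partitioned into $q$ triangles, does $H$ have an independent set of size $q$? It is NP-complete by the usual reduction from 3-SAT, with a triangle for each clause and edges between complementary literals \cite{Kar}.

Here is the idea. Almost all maxima and minima of the $k$ functions are forced to lie at prescribed points, and only $2q$ are left over. Each vertex of $H$ must either receive one of these or have a function of its own with a special zigzag shape. The zigzag prevents that function from being used at the incident edges, and an edge can afford to lose only one function.

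\subsection{The Construction}
Let $\nu=|V(H)|+|E(H)|$. We introduce the following \emph{objects}:
\begin{itemize}
\item a \emph{site} for each vertex and for each edge of $H$;
\item two \emph{hubs} for each triangle;
\item two \emph{side guards} for each site;
\item a clockwise and an anticlockwise \emph{pair guard} for each unordered pair of distinct sites.
\end{itemize}
Let $k=3\nu+\nu(\nu-1)+2q$ be the number of objects.

\medskip\noindent\textbf{Points: }
A site $X$ consists of $k+8$ consecutive points, which in clockwise order are
\[ p_X^-,\ r_X^-,\ z_X^-,\ y_X^-,\ c_{X,1},\ \dots,\ c_{X,k},\ y_X^+,\ z_X^+,\ r_X^+,\ p_X^+ .\]
The points $c_{X,i}$ form the \emph{column} of $X$. We omit the subscript $X$ when the site is clear. Place the sites around the circle so that the three vertices of each triangle are consecutive. The stretch between two consecutive sites is a \emph{space}.

The hubs of a triangle are points, one in each of the two spaces between its three sites. The clockwise pair guard of $\{X,Y\}$ has two points called \emph{poles}, one in the space just before $X$ and one in the space just before $Y$. The anticlockwise pair guard has its poles in the spaces just after $X$ and $Y$. Each hub or pole $x$ has two further points $x-1$ and $x+1$ of its own. The spaces contain no other points.

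The \emph{anchors} are the hubs, the poles, and the points $p^\pm,y^\pm,z^\pm$ of all sites. There are $2q+2\nu(\nu-1)+6\nu=2k-2q$ anchors, and none lies in a column.

\medskip\noindent\textbf{Targets: }
Fix a site $X$. To each of the $k-1$ other objects we give a \emph{target} $(a,b)$, as follows.
\begin{itemize}
\item A site $Y$ has target $(r_Y^-,r_Y^+)$, except when $X$ is an edge of $H$ and $Y$ is an end of $X$. In that case the target is $(c_{Y,1},c_{Y,k})$.
\item A hub $w$ has target $(w-1,w+1)$.
\item The two side guards of a site $Y$, where $Y=X$ is allowed, have targets $(r_Y^+,p_Y^+)$ and $(p_Y^-,r_Y^-)$.
\item A clockwise pair guard has target $(\alpha,\alpha+1)$, where $\alpha$ is the first of its poles met going clockwise from $X$.
\item An anticlockwise pair guard has target $(\alpha-1,\alpha)$, where $\alpha$ is the first of its poles met going anticlockwise from $X$.
\end{itemize}
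Regarded as open arcs, the targets are pairwise disjoint and lie in $[r_X^+,r_X^-]$. Number them $(a_1,b_1),\dots,(a_{k-1},b_{k-1})$ clockwise from $X$. The \emph{fan} of $X$ consists of the $k-1$ pairs of disjoint arcs
\[ R_i=[c_{X,i+1},\,a_i],\qquad L_i=[b_i,\,c_{X,i}]\qquad(1\le i\le k-1).\]
We say that the $i$th pair is \emph{aimed at} the object with the $i$th target. Note that $R_i\supseteq[c_k,r^+]$ and $L_i\supseteq[r^-,c_1]$.

\medskip\noindent\textbf{Arcs: }
The graph $G$ is the intersection graph of the following arcs:
\begin{itemize}
\item for each anchor $x$, the arcs $\{x\}$ and $[x+1,x-1]$;
\item for each vertex site, the arcs $\{c_1\}$, $\{c_k\}$, $D^+=[r^+,y^-]$ and $D^-=[y^+,r^-]$;
\item both arcs of every pair of every fan.
\end{itemize}
Thus $D^+$ misses exactly the points of $[c_1,z^+]$, and $D^-$ misses exactly those of $[z^-,c_k]$. The model is computable in polynomial time. Reflecting the circle gives a model of the same description, in which $+$ and $-$, $c_i$ and $c_{k+1-i}$, $R$ and $L$, and the two kinds of pair guards are exchanged. We refer to this as symmetry.

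\subsection{From a Box Representation to an Independent Set}
\begin{lemma}\label{lmFan}
No function separates two different pairs of the same fan.
\end{lemma}
\begin{proof}
For $i<j$ we have $c_k\in R_i\cap R_j$, $c_1\in L_i\cap L_j$, $c_{i+1}\in R_i\cap L_j$ and $b_i\in L_i\cap R_j$. So (\ref{cross}) excludes each way of separating both pairs.
\qed
\end{proof}

\begin{lemma}\label{lmSound}
If $\bx(G)\le k$, then $H$ has an independent set of size $q$.
\end{lemma}
\begin{proof}
Let $\varphi_1,\dots,\varphi_k$ together separate all pairs of disjoint arcs. Call the $2k$ functions $\pm\varphi_j$ \emph{directions}. For each anchor $x$, some direction separates $\{x\}$ from $[x+1,x-1]$ and has $x$ as its only maximum point. This accounts for $2k-2q$ directions. Call a vertex $X$ of $H$ \emph{paid} if some direction has all its maximum points in the column of $X$. At most $2q$ vertices are paid, so at least $q$ are unpaid. We show that the unpaid vertices are independent.

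Let $X$ be unpaid. Some direction $\varphi$ has $\varphi(c_1)>\varphi(D^+)$. All its maximum points lie in $[c_1,z^+]$. Since $X$ is unpaid, one of them, say $m^+$, belongs to $\{y^+,z^+\}$. As $r^+,r^-\in D^+$, we have
\[ \varphi(c_1)>\varphi(r^+),\qquad \varphi(m^+)>\varphi(r^-).\]
Each pair $(R,L)$ of the fan of $X$ has $c_1,r^-\in L$ and $m^+,r^+\in R$. So $\varphi$ separates no pair of this fan.

By symmetry, some direction $\psi$ has $\psi(c_k)>\psi(D^-)$, has all its maximum points in $[z^-,c_k]$, has a maximum point $m^-\in\{z^-,y^-\}$, and separates no pair of the fan of $X$.

By Lemma \ref{lmFan}, this fan needs $k-1$ of the functions $\varphi_j$. Hence $\varphi$ and $\psi$ come from the same index, which we denote by $j(X)$. Since $m^+$ is not a maximum point of $\psi$, we have $\psi=-\varphi$. Therefore $m^-$ is a minimum point of $\varphi$, and
\begin{equation}\label{zig}
\varphi(c_1)>\varphi(r^+)>\varphi(c_k).
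\end{equation}
All maximum and minimum points of $\varphi_{j(X)}$ lie in the site $X$. So distinct unpaid vertices have distinct indices.

Now let $Z$ be an edge of $H$ incident with $X$. We claim that $\varphi$ separates no pair of the fan of $Z$. In a pair not aimed at $X$, one arc contains $[r_X^-,r_X^+]$. That arc contains both a maximum and a minimum point, so the pair is not separated. In the pair $(R,L)$ aimed at $X$, we have $m^-,c_{X,1}\in R$ and $m^+,c_{X,k}\in L$. Here $\varphi(L)<\varphi(R)$ fails because of $m^+$, and $\varphi(R)<\varphi(L)$ fails because of (\ref{zig}).

If both ends of $Z$ were unpaid, at most $k-2$ functions would be available for the $k-1$ pairs of the fan of $Z$. This contradicts Lemma \ref{lmFan}.
\qed
\end{proof}

\subsection{From an Independent Set to a Box Representation}
Call the following non-edges of $G$ \emph{essential}:
\begin{enumerate}
\item[(E1)] those containing an arc $\{x\}$, where $x$ is a hub or a point $z_X^\pm$;
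\item[(E2)] the pairs $(\{c_1\},D^+)$ and $(\{c_k\},D^-)$ of each vertex site;
\item[(E3)] the pairs of fans that are aimed at sites or hubs.
\end{enumerate}
The purpose of the guards is to deal with all other non-edges.

\begin{lemma}\label{lmGuard}
There are linear orders of the points, one for each guard, that together separate every non-edge that is not essential.
\end{lemma}
The proof is given in Appendix \ref{app}.

\begin{lemma}\label{lmComplete}
If $H$ has an independent set $S$ of size $q$, then $\bx(G)\le k$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lmFun} and \ref{lmGuard}, it suffices to separate the essential non-edges using one linear order for each site and one for each hub. The set $S$ has one vertex in each triangle. Assign the first of the other two vertices to the first hub of the triangle, and the second to the second hub. Each hub then lies in a space next to its assigned vertex.

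\smallskip\noindent\textbf{Case (i): a site $X\in S$.}
List the points clockwise from $r^+$. Then move $z^-,c_k$ to the front and $c_1,z^+$ to the back, so that the order reads
\[ z^-,\ c_k,\ \dots,\ c_1,\ z^+ .\]
Now $c_1$ follows all of $D^+$, and $c_k$ precedes all of $D^-$. So both pairs (E2) of $X$ are separated. Any two disjoint arcs inside $[r^+,r^-]$ are separated too. This includes every fan pair with target $(r_X^-,r_X^+)$.

\smallskip\noindent\textbf{Case (ii): any other site $X$.}
Select a pair $(R_i,L_i)$ of the fan of $X$. If $X$ is a vertex, take the pair aimed at its assigned hub. If $X$ is an edge, it has at most one end in $S$. Take the pair aimed at that end if it exists, and any pair otherwise.

List the points clockwise from $c_{i+1}$ to $c_i$. Then move $z^+$ to the front and $z^-$ to the back. The arc $R_i$ contains $z^+$ and precedes $L_i$, which contains $z^-$. Next, let $(R,L)$ be a pair of another fan that is aimed at $X$. Before the two moves, $L$ precedes $R$. This remains true after them, since $z^+\notin R$ and $z^-\notin L$.

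\smallskip\noindent\textbf{Case (iii): a hub $w$.}
Let $X$ be its assigned vertex. By symmetry, assume that $w$ lies in the space just after $X$. List the points clockwise from $w$ to $w-1$, and move $c_{X,1}$ and $c_{X,k}$ to the back. Neither $D_X^+$ nor $D_X^-$ contains a moved point, so both pairs (E2) of $X$ are separated. For a site $Y\ne X$, the pair aimed at $w$ consists of $L=[w+1,c_{Y,i}]$ and $R=[c_{Y,i+1},w-1]$ for some $i$. Both moved points lie in $R$, so $L$ precedes $R$.

\smallskip
Every hub and every point $z_X^\pm$ is first or last in one of these orders. This handles (E1). The pairs (E2) are handled by (i) and (iii).

For (E3), consider the pair of the fan of $Y$ aimed at a site $X$. If $X\notin S$, the order of $X$ separates it by (ii). If $X\in S$, the order of $X$ separates it by (i), unless $Y$ is an edge incident with $X$. In that case it is the selected pair of $Y$. Finally, the pair of the fan of $Y$ aimed at a hub is separated by the order of the hub, unless $Y$ is assigned to that hub. In that case it is again the selected pair of $Y$.
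\qed
\end{proof}
Lemmas \ref{lmSound} and \ref{lmComplete} prove Theorem \ref{thHard}.

\begin{thebibliography}{99}
\bibitem{ABC} Adiga, A., Babu, J., Chandran, L.S.: A constant factor approximation algorithm for boxicity of circular arc graphs. Discrete Appl. Math. 178, 1--18 (2014). arXiv:1102.1544
\bibitem{BOR} Bartholdi, J.J., Orlin, J.B., Ratliff, H.D.: Cyclic scheduling via integer programs with circular ones. Oper. Res. 28 (1980)
\bibitem{BC} Bhowmick, D., Chandran, L.S.: Boxicity of circular arc graphs. Graphs Combin. 27 (2011). arXiv:0810.5524
\bibitem{BL} Booth, K.S., Lueker, G.S.: Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. J. Comput. Syst. Sci. 13 (1976)
\bibitem{CLN} Chalermsook, P., Laekhanukit, B., Nanongkai, D.: Graph products revisited: tight approximation hardness of induced matching, poset dimension and more. In: SODA (2013)
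\bibitem{CFS} Chandran, L.S., Francis, M.C., Sahoo, S.K.: A survey on the boxicity and cubicity of graphs. Indian J. Pure Appl. Math. 57(1), 4--38 (2026)
\bibitem{Coz} Cozzens, M.B.: Higher and multi-dimensional analogues of interval graphs. Ph.D. thesis, Rutgers University (1981)
\bibitem{CR} Cozzens, M.B., Roberts, F.S.: Computing the boxicity of a graph by covering its complement by cointerval graphs. Discrete Appl. Math. 6 (1983)
\bibitem{DHH} Deng, X., Hell, P., Huang, J.: Linear-time representation algorithms for proper circular-arc graphs and proper interval graphs. SIAM J. Comput. 25 (1996)
\bibitem{FMW} Felsner, S., M\"uller, R., Wernisch, L.: Trapezoid graphs and generalizations, geometry and algorithms. Discrete Appl. Math. 74 (1997)
\bibitem{Kar} Karp, R.M.: Reducibility among combinatorial problems. In: Complexity of Computer Computations. Plenum (1972)
\bibitem{Kra} Kratochv\'{\i}l, J.: A special planar satisfiability problem and a consequence of its NP-completeness. Discrete Appl. Math. 52 (1994)
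\bibitem{McC} McConnell, R.M.: Linear-time recognition of circular-arc graphs. Algorithmica 37 (2003)
\bibitem{Rob} Roberts, F.S.: On the boxicity and cubicity of a graph. In: Recent Progress in Combinatorics, pp. 301--310. Academic Press (1969)
\bibitem{ST} Suchan, K., Todinca, I.: Pathwidth of circular-arc graphs. In: WG (2007)
\bibitem{Yan} Yannakakis, M.: The complexity of the partial order dimension problem. SIAM J. Algebraic Discrete Methods 3 (1982)
\end{thebibliography}

\appendix
\section{Appendix}\label{app}
\subsection*{Proof of Lemma \ref{lmSmall}: }
Let $W_j$, $j\in\mathbb Z$, be the lifts of the four disjoint arcs from left to right, so that $W_{j+4}=W_j+N$.

\medskip\noindent\textbf{Proper models.}
For any two lifts, $s(A)\le s(B)$ if and only if $t(A)\le t(B)$. We may therefore define
\[ \iota(A)=\max\{j:s(W_j)\le s(A)\}=\max\{j:t(W_j)\le t(A)\}.\]
If $s(A)\le t(B)$, then $t(W_{\iota(A)-1})<s(A)\le t(B)$, and so $\iota(B)\ge\iota(A)-1$. By (\ref{prec}), the relation $(u,v)\prec(u',v')$ thus gives $\iota(u')\ge\iota(v)-1$ and $\iota(v')\ge\iota(u)+3$. Hence $\iota(u)+\iota(v)$ grows by at least $2$ at each step of the chain. Applying $\sigma$ increases it by exactly $4$. So $2m\le4w$, that is, $h\le2$.

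\medskip\noindent\textbf{Normal models.}
We first show that
\begin{equation}\label{rank}
\sigma^ae_i\prec\sigma^{a'}e_j\quad\text{implies}\quad j+a'h\ \ge\ i+ah+1 .
\end{equation}
We may assume $a'=0$. For a large integer $c$,
\[ e_j\prec e_{j+1}\prec\cdots\prec e_{i+cm}=\sigma^{cw}e_i\prec\sigma^{cw-a}e_j \]
is a closed chain. By the definition of $h$, we get $i+cm-j+1\le h(cw-a)=cm-ah$. This is (\ref{rank}).

Each of $W_0,\dots,W_3$ is the second member of some $\sigma^ae_i$. Fix such a choice, and call $i+ah$ the \emph{rank} of that lift. For $W_4$, use the choice made for $W_0$ with $a$ replaced by $a+2$. Then the rank of $W_4$ exceeds that of $W_0$ by $2h$.

Consider two consecutive lifts $W,W'$ among $W_0,\dots,W_4$, with choices $(a,i)$ and $(a',i')$. Write
\[ d_j=\sigma^ae_{i+j}=(u_j,v_j),\qquad d'_j=\sigma^{a'}e_{i'+j}=(u'_j,v'_j),\]
so that $v_0=W$ and $v'_0=W'$. By (\ref{prec}),
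\[ t(v_{-1})<s(u_{-1})+N\le t(v_0)<s(v_0')\le t(u_1')<s(v_1').\]
If $s(u'_1)\le t(u_{-1})$, then $u_{-1}\cup u'_1$ contains the interval $[s(u_{-1}),t(u_1')]$, whose length exceeds $N$. This is impossible in a normal model. So $t(u_{-1})<s(u_1')$, and
\[ \lo(\sigma d_{-1})=\bigl(t(v_{-1}),\,t(u_{-1})+N\bigr)\le\bigl(s(v'_1),\,s(u'_1)+N\bigr)=\hi(d'_1).\]
It follows that $\sigma d_{-2}\prec d'_2$. By (\ref{rank}), $i'+a'h\ge i+ah+h-3$. Thus the rank grows by at least $h-3$ from each lift to the next. Adding the four inequalities gives $2h\ge4(h-3)$, that is, $h\le6$.
\qed

\subsection*{Proof of Lemma \ref{lmGuard}: }
We describe the orders for half of the guards. The others are obtained by symmetry. We use the fact that an arc whose points form an initial or a final segment of an order is separated by that order from every arc disjoint from it.

\medskip\noindent\textbf{Side guards.}
For the side guard of $X$ with target $(r^+,p^+)$, list the points anticlockwise from $r^+$ to $p^+$. The list begins with $r^+,z^+,y^+,c_k$. Rearrange these four points as
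\[ y^+,\ c_k,\ z^+,\ r^+ .\]
The first point is now $y^+$ and the last is $p^+$. In each fan pair aimed at this guard, $R$ is an initial segment and $L$ is the complementary final segment. If $X$ is a vertex site, the order also separates $\{c_k\}$ from $D^+$.

\medskip\noindent\textbf{Pair guards.}
Consider the clockwise pair guard of $\{X,Y\}$, with the pole $\beta$ before $X$ and the pole $\alpha$ before $Y$. List, in turn,
\begin{enumerate}
\item the points of $[c_{X,2},\alpha]$, anticlockwise;
\item the points of $[\alpha+1,c_{Y,1}]$, clockwise;
\item the points of $[\beta+1,c_{X,1}]$, anticlockwise;
\item the points of $[c_{Y,2},\beta]$, clockwise.
\end{enumerate}
The first point is $\alpha$ and the last is $\beta$. For a site $Z$ in $[\beta,\alpha]$, the pair aimed at this guard has $R=[c_{Z,i+1},\alpha]$ for some $i$, and this is an initial segment. For a site $Z$ in $[\alpha,\beta]$, it has $L=[\beta+1,c_{Z,i}]$, which is again an initial segment. In both cases the other arc of the pair is the complementary final segment. The first two parts of the list show that
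\begin{equation}\label{notch}
\text{this order separates } [c_{X,2},c_{Y,1}] \text{ from } [c_{Y,2},c_{X,1}].
\end{equation}

\medskip\noindent\textbf{Checking the non-edges.}
Let $u,v$ be disjoint arcs of $G$ that form a non-essential pair. An arc $[x+1,x-1]$ is disjoint only from $\{x\}$. Every anchor not mentioned in (E1) is first or last in the order of a guard. So we are done if $u$ or $v$ is one of the arcs introduced for an anchor. We are also done if $u$ or $v$ belongs to a fan pair aimed at a guard.

Suppose next that $u=D_X^+$. It contains the points $r^\pm$ of all sites. Every fan arc and every arc $D_Y^\pm$ contains such a point, so $v$ is $\{c_{X,1}\}$ or $\{c_{X,k}\}$. The first pair is essential, and the second is separated by a side guard. The case $u=D_X^-$ is symmetric.

We may now assume that each of $u,v$ is either a single point of a column, or an arc of a fan pair aimed at a site or a hub. In particular, each contains a point of a column.

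\smallskip\noindent\textbf{Case (i):} For some site, neither arc contains $[r^+,p^+]$. Then $u$ and $v$ are disjoint intervals of the anticlockwise list from $r^+$ to $p^+$. The earlier one contains a point of a column, so it reaches at least the fourth position. The later one therefore avoids the four rearranged points, and the order of the side guard separates $u$ and $v$. The same holds, by symmetry, if neither arc contains $[p^-,r^-]$.

\smallskip\noindent\textbf{Case (ii):} All the arcs $[r^+,p^+]$ and $[p^-,r^-]$ lie in $u\cup v$. Then each of the two gaps between $u$ and $v$ lies within one site or within one space. Every end of $u$ or $v$ lies in some $[r_X^-,r_X^+]$ or next to a hub, and a space has at most one hub. So the two ends of each gap are located at the same site or at the same hub.

The ends of a fan arc under consideration have two different locations. If one of $u,v$ were a single point, the other would thus be a single point as well, which is impossible in this case. So $u$ and $v$ are fan arcs that run between the same two locations in opposite directions.

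If they belong to the same fan, they form an essential pair (E3). Otherwise the two locations are sites $X$ and $Y$, where $u$ belongs to the pair of the fan of $X$ aimed at $Y$, and $v$ to the pair of the fan of $Y$ aimed at $X$. Since they run in opposite directions, both are of type $R$ or both are of type $L$. In the first situation, $u\subseteq[c_{X,2},c_{Y,1}]$ and $v\subseteq[c_{Y,2},c_{X,1}]$, so (\ref{notch}) applies. In the second, the anticlockwise pair guard separates them, by symmetry.
\qed

\subsection*{Time Complexity of Algorithm \ref{alg}: }
Interval graphs are recognized and represented in linear time \cite{BL}, and a CA model is found in linear time \cite{McC}. Since $N\le 2n$, the digraph $\Gamma$ has $O(n^2)$ vertices and $O(n^2)$ edges. For a given $k$, the Bellman--Ford algorithm finds a $k$-potential, or shows that there is none, in $O(n^4)$ time. As $1\le\kappa\le n$, the binary search tests $O(\log n)$ values. Each function $\varphi_j$ and its interval model can be built in $O(n^2)$ time. The total is $O(n^4\log n)$.
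\end{document}
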